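\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{All Equilibria of Constant Curvature for a Thin Elastic Rod}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all solutions of the static Kirchhoff equations whose centre line has constant nonzero curvature. The stiffness matrix and the intrinsic curvature and twist of the rod are arbitrary constants, and nothing is assumed about the torsion. Apart from the uniform helices there are exactly six families, given by elementary or elliptic functions. One of them, which contains a soliton lattice on a naturally curved round rod, appears to be new. As a special case we determine which rods can form a helix with a variable twist angle.
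\end{abstract}

Helices have been the basic exact solutions of rod theory since Kirchhoff \cite{kirchhoff,love}, and they are widely used to model DNA, proteins and other filaments \cite{cgm}. The static equations of a uniform rod are those of a heavy gyrostat and are not integrable in general. Exact solutions are therefore sought by prescribing a geometric property of the centre line and asking which rods and loads can produce it.

Here we solve this problem when the only prescribed property is constant curvature. The elastic energy is an arbitrary positive definite quadratic function of the strains, so an asymmetric cross section, twist--bend coupling, intrinsic curvature and intrinsic twist are all allowed.

The earlier classifications known to us assume more. Goriely, Nizette and Tabor \cite{gnt} showed that a naturally straight asymmetric rod without coupling has a constant twist angle when both its curvature and its torsion are constant. Chouaieb, Goriely and Maddocks \cite{cm,cgm} classified the uniform helices, in which all strains are constant, for a general quadratic energy. Further results on circular and generalized helices are in \cite{argeri,ps,sv}, and particular solutions for tops have been carried over to rods in \cite{ilyukhin,gn}. Dandoloff and Grahovski \cite{dg} proposed a helix of an asymmetric rod whose twist is a sine--Gordon soliton lattice. That solution conflicts with \cite{gnt}, and we confirm below that it does not exist. Soliton lattices of constant curvature do exist, however, and we determine all of them.

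Let $(\mathbf t,\mathbf n,\mathbf b)$ be the Frenet frame of the centre line, $s$ the arc length, $\kappa>0$ the constant curvature and $\tau(s)$ the torsion. The twist angle $\phi(s)$ defines the material frame
\[
\mathbf d_1=\mathbf n\cos\phi+\mathbf b\sin\phi,\qquad
\mathbf d_2=-\mathbf n\sin\phi+\mathbf b\cos\phi,\qquad \mathbf d_3=\mathbf t .
\]
Then $\mathbf d_i'=\mathbf k\times\mathbf d_i$, where $\mathbf k$ has material components $(\kappa\sin\phi,\kappa\cos\phi,\tau+\phi')$. The force $\mathbf F$ and the torque $\mathbf M$ satisfy
\begin{equation}\label{kir}
\mathbf F'=0,\qquad \mathbf M'+\mathbf t\times\mathbf F=0,\qquad \mathbf M=K(\mathbf k-\hat{\mathbf k}).
\end{equation}
The symmetric positive definite matrix $K$ and the intrinsic strain $\hat{\mathbf k}$ are constant in the material frame. After a constant rotation of $\mathbf d_1,\mathbf d_2$ we can write
\begin{equation}\label{par}
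K=C\begin{pmatrix}\beta-D_1&-D_2&0\\-D_2&\beta+D_1+\e^2&\e\\0&\e&1\end{pmatrix},
\qquad
-K\hat{\mathbf k}=C\kappa\begin{pmatrix}-l_2\\ l_1\\ \lambda\end{pmatrix},
\end{equation}
with $\e\ge0$. Put $D=D_1+iD_2$ and $l=l_1+il_2$. Positive definiteness means $C>0$ and $\beta>|D|$. If $\e=0$, we use the rotation to make $D$ real and $D\le0$. From now on we choose units in which $\kappa=C=1$, and we set
\[
w=e^{i\phi}=x+iy,\qquad v=\phi',\qquad r=\tau+v,\qquad u=r+\e x,\qquad \nu=l+\e u .
\]
In the Frenet frame, $M_t=u+\lambda$ and
\[
N:=M_b-iM_n=\beta+Dw^2+\nu w .
\]
With $G=F_b-iF_n$ and $f=F_t$, equations (\ref{kir}) become
\begin{gather}
u'=-\Im N,\qquad G=iN'-\tau N+u+\lambda, \label{tor}\\
G'+i\tau G=if,\qquad f'=-\Im G. \label{for}
\end{gather}
Given (\ref{tor}), the last equation is equivalent to the energy integral
\begin{equation}\label{en}
f=H-\tfrac12\Re(Dw^2)-\tfrac12u^2,\qquad H=\text{const}.
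\end{equation}
Carrying out the differentiation in (\ref{tor}) gives
\begin{equation}\label{G}
G=u+\lambda-\tau(\beta-Dw^2)-r(2Dw^2+\nu w)-\tfrac12\e w(N-\bar N).
\end{equation}
There are two more integrals,
\begin{equation}\label{int}
|\mathbf F|^2=f^2+G\bar G,\qquad \mathbf F\cdot\mathbf M=f(u+\lambda)+\Re(G\bar N).
\end{equation}

In the material frame (\ref{kir}) is a polynomial system, and its orbits are bounded because the energy and $|\mathbf F|$ are conserved. So every solution extends analytically to all real $s$. If $\phi$ is constant, then $u$ is a bounded solution of a first order linear equation with constant coefficients, hence constant. The rod is then one of the uniform helices of \cite{cgm}, circles included. All the other equilibria are as follows.

\begin{theorem}
An equilibrium of constant nonzero curvature whose twist angle is not constant belongs to one of six families.
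\begin{enumerate}
\item[(i)] $D=0$. The functions $u$ and $\tau$ are constant, $l+\e u=0$, and
\[ \phi'=u-\tau-\e\cos\phi . \]
\item[(ii)] $D=0$, $\beta=\frac38+\frac12\e^2$, $\lambda=-2\e l_1$. Here $\tau=3u$ and
\[ \phi'=-2u-\e\cos\phi,\qquad u'=-\Im(\nu w),\qquad u^2+\Re(\nu w)=-\tfrac18(1+4\e^2). \]
\item[(iii)] $D=-\frac12\e^2\ne0$, $l=0$. Here $\tau=0$ and $\phi'=\pm1$.
\item[(iv)] $l$ is real, and there are nonzero real numbers $a,\gamma$ with
\[ a+\gamma=\e,\qquad D=-\frac{a^2}2,\qquad \beta=-\frac{a(1+\e\gamma)}{2\gamma},\qquad \lambda=\frac{l(1-\gamma^2)}{2\gamma}. \]
Here $\phi'=\gamma\cos\phi+l/a$ and $\tau=-2\gamma\cos\phi-l/a$.
\item[(v)] $\e=l=\lambda=0$, $\beta=\frac12$, $D<0$. Here $\tau=-2\phi'$ and $\phi''=D\sin2\phi$.
\item[(vi)] $\e=l=\lambda=0$, $\beta=\frac34$, $D<-\frac14$. Here $\tau=-3\phi'$ and
\[ \phi''=\tfrac12D\sin2\phi,\qquad \phi'^2=-\tfrac18-\tfrac12D\cos2\phi . \]
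\end{enumerate}
Conversely, every non-constant solution $\phi$ of these equations defines an equilibrium.
\end{theorem}

In Kirchhoff's analogy, $K$ is the inertia tensor of a gyrostat, $-K\hat{\mathbf k}$ is its gyrostatic moment, and the centre of mass lies on $\mathbf d_3$. The theorem thus lists all motions in which the centre of mass has constant nonzero speed. Five of the families lie within classical solutions (see \cite{yehia}). Family (i) lies on the invariant relation of Hess and Sretensky \cite{hess,sretensky}, and (iii) is Grioli's precession \cite{grioli} with a gyrostatic moment along $\mathbf d_3$. Families (iv) and (v) are free motions of Zhukovsky and Euler, and (vi) belongs to Steklov's solution \cite{steklov}. Our main contribution is that the list is complete.

We have not found family (ii) in the literature, although we cannot exclude that it is a formal continuation of a known gyrostat solution. No physical gyrostat realizes it. Indeed, one eigenvalue of $K$ is $\beta$, and the squared difference of the other two is $\beta^2+\frac14(1+7\e^2+8\e^4)$, so the triangle inequality for moments of inertia fails. The stiffnesses of a rod are not subject to that inequality.

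We now prove the theorem. For $D=0$ we take $u$ as the independent variable, as N.~Kowalewski did for the top \cite{nk}. For $D\ne0$ we show that the solution lies on an algebraic curve, and we study its points at infinity in the spirit of Kovalevskaya \cite{sk}. Throughout, $\phi$ is not constant.

\medskip\noindent\emph{Step 1: the case $D=0$.}
Put $\zeta=\nu w$, $\xi=\Re\zeta$ and $g=u+\lambda-\beta\tau+\e\Re\nu$. Then (\ref{G}) reads $G=g-u\zeta$, and comparison with (\ref{tor}) gives
\[ \zeta'+i\tau\zeta=i(u\zeta-\e\Re\nu). \]
We take the real part of this identity and the real and imaginary parts of $G'+i\tau G=if$. Since $u'=-\Im\zeta$, we obtain
\begin{gather}
\xi'=(u-\tau)u',\qquad g'=(\xi+u^2)u', \label{h1}\\
\tau g+|\nu|^2-\xi^2-u^2\xi+\e u\Re\nu=H-\tfrac12u^2. \label{h2}
\end{gather}
If $u$ is constant, then $\Im(\nu w)=0$ forces $\nu=0$. The second equation of (\ref{h1}) says that $\tau$ is constant, and (\ref{h2}) only fixes $H$. This is (i), together with its converse.

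Otherwise we work on an interval where $u'\neq0$. There $\xi_u=u-\tau$ and $1+\e^2-\beta\tau_u=\xi+u^2$, so $\beta\tau_{uu}=\tau-3u$. Hence, with $h=1+\e^2-3\beta$,
\[
\tau=3u+c_+e^{u/\sqrt\beta}+c_-e^{-u/\sqrt\beta},\qquad
\xi=h-u^2-\sqrt\beta\,\bigl(c_+e^{u/\sqrt\beta}-c_-e^{-u/\sqrt\beta}\bigr).
\]
The coefficient of $e^{\pm2u/\sqrt\beta}$ in (\ref{h2}) is $-2\beta c_\pm^2$, so $c_\pm=0$. Then $g=hu+\lambda+\e l_1$, and (\ref{h2}) reduces to
\[
(4h+2\e^2+\tfrac12)u^2+3(\lambda+2\e l_1)u+|l|^2-h^2=H .
\]
This gives (ii). Conversely, $u^2+\xi$ is a first integral of the two differential equations in (ii), and on the level $u^2+\xi=h$ both (\ref{h1}) and (\ref{h2}) hold. On this level
\begin{equation}\label{quartic}
u'^2=|l+\e u|^2-\bigl(u^2+\tfrac18+\tfrac12\e^2\bigr)^2 .
\end{equation}
So $u$ is an elliptic function, possibly degenerate. Non-constant solutions exist exactly when this quartic is positive somewhere. Since $l$ is proportional to $1/\kappa$, this is true for all small $\kappa$ if $l\ne0$.

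\medskip
In the remaining steps $D\neq0$.

\medskip\noindent\emph{Step 2: the solution lies on an algebraic curve.}
By (\ref{en}) and (\ref{G}), the integrals (\ref{int}) have the form
\[ \alpha_2\tau^2+\alpha_1\tau+\alpha_0=0,\qquad \Lambda_1\tau+\Lambda_0=0 . \]
The coefficients are polynomials in $u,w,1/w$, and they are real when $u$ is real and $|w|=1$. We have $\alpha_2=|\beta-Dw^2|^2>0$, and the mean of $\Lambda_1$ over $|w|=1$ is $|D|^2-\beta^2\ne0$.

Take $u$ real and so large that $f^2>|\mathbf F|^2$ on the whole circle $|w|=1$. The quadratic is then positive for all real $\tau$. So the resultant $\alpha_2\Lambda_0^2-\alpha_1\Lambda_0\Lambda_1+\alpha_0\Lambda_1^2$ is positive wherever $\Lambda_1\neq0$, and it is not the zero polynomial. It vanishes along the solution, and $w$ is not constant. Hence $u$, and then $\tau$, is algebraic over $\mathbb C(w)$.

Let $\Gamma$ be the compact Riemann surface of the field $\mathbb C(w,u,\tau)$. On this field $d/ds=iv\partial$, where $\partial=w\,d/dw$. Complex conjugation is an antilinear automorphism of the field which fixes $u,\tau$ and sends $w$ to $1/w$. It exchanges the points of $\Gamma$ over $w=0$ and over $w=\infty$. Equations (\ref{tor}) and (\ref{for}) give the following identities on $\Gamma$:
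\begin{gather}
2v\partial u=N-\bar N, \label{e1}\\
G=u+\lambda-(v\partial+\tau)N,\qquad \bar G=u+\lambda+(v\partial-\tau)\bar N, \label{e2}\\
(v\partial+\tau)G=f,\qquad (v\partial-\tau)\bar G=-f,\qquad 2v\partial f=G-\bar G. \label{e3}
\end{gather}

\medskip\noindent\emph{Step 3: $u$ and $\tau$ are finite over $w\neq0,\infty$ and are $O(w)$ over $w=\infty$.}
Consider a point with $w\ne0,\infty$. If a function $\psi$ has a pole there, then so does $\partial\psi/\psi$.

Suppose that $u$ has a pole. Then (\ref{e1}) gives $v\to0$, so $\tau=O(u)$. By (\ref{G}), $G=-\e u^2w+O(u)$ and $\bar G=-\e u^2/w+O(u)$. Therefore
\begin{equation}\label{blow}
f^2+G\bar G\sim(\tfrac14+\e^2)u^4,
\end{equation}
which contradicts (\ref{int}).

Suppose that $u$ is finite and $\tau$ has a pole. Since $\beta>|D|$, the functions $\beta-Dw^2$ and $\beta-\bar Dw^{-2}$ cannot both vanish. So $G$ or $\bar G$ has a pole. But $v/\tau\to-1$, and (\ref{e3}) shows that $\partial G/G$, respectively $\partial\bar G/\bar G$, is finite. This is again a contradiction.

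At a point over $w=\infty$ every function has a Puiseux expansion in descending powers of $x=\frac12(w+1/w)$. We have $w=2x+O(1/x)$ and $\partial x=x+O(1/x)$. If $u/w\to\infty$, then (\ref{e1}) gives $v=O(w)$ and $\tau=O(u)$. Now $G=-\e u^2w+O(uw^2)$ and $\bar G=-\e u^2/w+O(u)$, and (\ref{blow}) follows once more. Hence $u=O(w)$.

If $\tau$ grows like $x^p$ with $p>1$, then $\bar G\sim-\beta\tau$ and $(v\partial-\tau)\bar G\sim(p+1)\beta\tau^2$. This contradicts (\ref{e3}), because $f=O(x^2)$.

\medskip\noindent\emph{Step 4: the leading terms.}
At a point over $w=\infty$ let $a,\theta,\gamma$ be the limits of $u/x,\tau/x,v/x$, so that $a-\e=\gamma+\theta$. We call $a$ the \emph{slope} of the point. The limit of $\bar N$ is $\delta=\beta+\frac12\e a$. Equation (\ref{e1}) gives
\begin{equation}\label{slope}
2D=a(\gamma-\e).
\end{equation}
So $a\neq0$, and the slope determines $\gamma$ and $\theta$. By (\ref{en}) and (\ref{e2}),
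\[
f/x^2\to-\tfrac12a(2\gamma+\theta),\qquad G/x^3\to-2a\gamma(2\gamma+\theta),\qquad \bar G/x\to a-\theta\delta .
\]
The first two equations of (\ref{e3}) give
\[
\gamma(2\gamma+\theta)(3\gamma+\theta)=0,\qquad (\gamma-\theta)(a-\theta\delta)=\tfrac12a(2\gamma+\theta).
\]
If $\gamma=0$, the constancy of $f^2+G\bar G$ forces $\theta=0$. There are thus three types of points:
\[
\begin{array}{lllll}
\text{R}:&\gamma=\theta=0,&a=\e,&2D=-\e^2;&\\
\text{E}:&\theta=-2\gamma\ne0,&a=\e-\gamma,&2D=-a^2,&a+2\gamma\delta=0;\\
\text{S}:&\theta=-3\gamma\ne0,&a=\e-2\gamma,&4D=-a(a+\e),&3a+8\gamma\delta=0.
\end{array}
\]
The last condition in types E and S is
\begin{equation}\label{quad}
\e a^2+(2\beta-\e^2-\chi)a-2\e\beta=0,\qquad \chi_{\rm E}=1,\quad\chi_{\rm S}=\tfrac32 .
\end{equation}
We claim that $a,\gamma,\theta,D$ are real and that at most two slopes occur.

If $\e=0$, then $D<0$ and $2\beta=\chi$. All points are of type E with $a^2=-2D$, or all are of type S with $a^2=-4D$. The claim follows.

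If $\e>0$, the roots of (\ref{quad}) have product $-2\beta<0$ and are real. Hence $a,\gamma,\theta,D$ are real. To count the slopes we use three observations.
\begin{itemize}
\item Two slopes of type E would be opposite. Then $a^2=2\beta$ and $|D|=\beta$, which is excluded.
\item If type R occurs, a slope of type E must be $-\e$, and then $\beta=\frac14+\frac12\e^2$. A slope of type S must be $-2\e$, and then $\beta=\frac12+\e^2$. These cannot both happen.
\item Two slopes of type S satisfy $a_1+a_2=-\e$ and $a_1a_2=4D$. By (\ref{quad}), $\beta=\frac34+\e^2$ and $2D=-\beta$. A further slope of type E would satisfy $a^2=\beta$ and $(\e^2+\frac12)a=\e\beta$. This gives $\e^2\beta=(\e^2+\frac12)^2$, which is false.
\end{itemize}
So there are at most two slopes.

\medskip\noindent\emph{Step 5: $u-ax$ and $\tau-\theta x$ are bounded at each point over $w=\infty$.}
Suppose not. Then for some $0<j<1$ and $(p,q)\ne(0,0)$,
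\[
u=ax+px^{1-j}+o(x^{1-j}),\qquad \tau=\theta x+qx^{1-j}+o(x^{1-j}).
\]
The terms of order $x^{2-j}$ in (\ref{e1}) give
\begin{equation}\label{pq}
aq=(2\gamma+\theta-j\gamma)p ,
\end{equation}
so $p\neq0$. Moreover $f=-\frac12a(2\gamma+\theta)x^2-apx^{2-j}+o(x^{2-j})$. By (\ref{e3}),
\begin{equation}\label{star}
2(v\partial+\tau)(v\partial f)=f-(v\partial+\tau)\bar G .
\end{equation}
The right side is $O(x^2)$, since $\bar G=O(x)$.

In type E the left side is asymptotic to $-2ap\gamma^2(2-j)(1-j)x^{4-j}$, a contradiction.

In type R, (\ref{pq}) gives $q=0$. The left side is asymptotic to $-2ap^3(2-j)(3-2j)x^{4-3j}$ and the right side is $O(x^{2-j})$. This is a contradiction because $4-3j>2-j$.

In type S,
\[
v\partial f=a\gamma^2x^3+a\gamma\bigl((j-1)p-q\bigr)x^{3-j}+o(x^{3-j}),
\]
and the terms of order $x^{4-j}$ in (\ref{star}) give
\begin{equation}\label{pq2}
(3+j-j^2)p=(2-j)q .
\end{equation}
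Put $\rho=-a/\gamma$, so that $\e=(2-\rho)\gamma$ and $\delta=3\rho/8$. By (\ref{pq}) and (\ref{pq2}),
\[
q=\frac{(1+j)p}{\rho},\qquad \rho=\frac{2+j-j^2}{3+j-j^2}\in(0,1).
\]
We use $G=2v\partial f+O(x)$, and (\ref{e2}) with $\bar N=\delta+\frac12\e px^{-j}+o(x^{-j})$. Writing $z=px^{-j}/\gamma$, we find
\begin{align*}
f&=\tfrac12a\gamma x^2\,[\,1-2z+o(z)\,],\\
G&=2a\gamma^2x^3\Bigl[1+\Bigl(j-1-\frac{1+j}\rho\Bigr)z+o(z)\Bigr],\\
\bar G&=-\tfrac18ax\Bigl[1+\frac{5-3j+4(3-j)(2-\rho)\gamma^2}{\rho}\,z+o(z)\Bigr].
\end{align*}
The constancy of $f^2+G\bar G$ now requires
\[
(3+j)\rho+4(1-j)+4(3-j)(2-\rho)\gamma^2=0 .
\]
All three terms are positive. This contradiction proves the assertion.

We may therefore write $u=ax+u_0+o(1)$ and $\tau=\theta x+\tau_0+o(1)$ at each point over $w=\infty$. The terms of order $x$ in (\ref{e1}) give the first relation below. The derivation of (\ref{pq2}) remains valid for $j=1$ and gives the second:
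\begin{equation}\label{next}
l=a(u_0-\tau_0)-\e u_0;\qquad\qquad \tau_0=3u_0\quad\text{in type S}.
\end{equation}

The following consequence will be used repeatedly. If a real linear combination of $\tau,u,x$ is bounded at all points over $w=\infty$, then by conjugation it is bounded at those over $w=0$. By Step 3 it has no poles on $\Gamma$, so it is a real constant.

We also need a real form of the equations. Put $c=\beta-D$ and $Q=2Dx+l_1+\e u$. Suppose that $l$ is real and $\tau$ is an affine function of $x,u$. Then $N=c+Qw$, and on polynomials in $x,u$ we have $d/ds=-yX$, where
\[ X=v\,\frac{\partial}{\partial x}+Q\,\frac{\partial}{\partial u} \]
is an affine vector field. With $P=-Xf=2Dxv+uQ$, equations (\ref{tor}) give
\begin{equation}\label{Fb}
F_n=yP,\qquad F_b=XQ+u+\lambda-c\tau-xP .
\end{equation}
The equation $F_b'=-\tau F_n$ becomes
\begin{equation}\label{cubic}
X(XQ+u-c\tau)=rP+x\,XP .
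\end{equation}

\medskip\noindent\emph{Step 6: one slope.}
In this case $u=ax+u_0$ and $\tau=\theta x+\tau_0$ identically, with $u_0,\tau_0$ real. By (\ref{slope}) and (\ref{next}), $l$ is real and $Q=av$. Hence $P=avZ$, where $Z=(2\gamma+\theta)x+u_0$. After division by $v$, (\ref{cubic}) is the polynomial identity
\[ a(1+\gamma^2)-c\theta=a\bigl(Z^2+(2\gamma+\theta)xv\bigr). \]
Setting $x=0$ and using $c=\delta-\frac12a\gamma$, we get
\[
u_0^2=-\tfrac18-\tfrac12\gamma^2\ \ \text{(type S)},\qquad u_0^2=0\ \ \text{(type E)},\qquad u_0^2=1\ \ \text{(type R)}.
\]
Type S is therefore impossible.

In type E we have $P=0$, so $F_n=0$ and $f,F_b$ are constant. The equation $F_n'=\tau F_b-f$ forces $\mathbf F=0$, since $\tau$ is not constant. By (\ref{next}), $\tau_0=-l/a$. As $c=-a(1+\gamma^2)/(2\gamma)$, formula (\ref{Fb}) gives $F_b=\lambda-l(1-\gamma^2)/(2\gamma)$. This yields (iv). Conversely, in (iv) we have $G=0$, and $f=0$ for a suitable $H$.

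In type R the functions $\tau=\tau_0$ and $v=u_0-\tau_0$ are constant, and
\[ F_n=\e u_0vy,\qquad F_b=\e u_0\tau_0x+\text{const},\qquad f=-\e u_0x+\text{const}. \]
The equation $F_n'=\tau F_b-f$ gives $v^2=1+\tau_0^2$, that is, $\tau_0=0$. Then $l=0$ by (\ref{next}), which yields (iii). Conversely, in (iii) equations (\ref{tor}) and (\ref{for}) hold with $G=u_0+\lambda-i\e y$ and $f=-\e u_0x$, where $u_0=\phi'$.

\medskip\noindent\emph{Step 7: two slopes $a_1\ne a_2$.}
Choose real $c_1,c_2$ with $c_1a_i+c_2=\theta_i$ for $i=1,2$. By Step 5,
\[ \tau=c_1u+c_2x+\eta \]
with a real constant $\eta$. The affine functions $v$ and $Q$ have linear parts which take the values $\gamma_i$ and $a_i\gamma_i$ on the vector $(x,u)=(1,a_i)$.

First, neither slope is of type R. If $\gamma_1=0$, then $Q-a_2v$ is a real constant $d$, and $Y=u-a_2x$ satisfies $Y'=-dy-l_2x$. At a point of slope $a_2$ the function $Y$ is bounded, so $Y'=iv\partial Y=o(x)$. Since $y/x\to-i$ there, we get $d=l_2=0$. Thus $Y$ is constant, although it is unbounded at points of slope $a_1$. This is a contradiction.

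Next, if $a_1$ is of type S, then $l$ is real. If $a_2$ is also of type S, we have $c_1=\frac32$. If $a_2$ is of type E, then $\e>0$, and (\ref{slope}) gives
\begin{equation}\label{SE}
\e(3\gamma_1-2\gamma_2)=2\gamma_1^2-\gamma_2^2,\qquad c_1=\frac{2\gamma_2-3\gamma_1}{\gamma_2-2\gamma_1}.
\end{equation}
Here $c_1=3$ would mean $\gamma_2=3\gamma_1$, $\gamma_1=3\e/7$ and $a_1=\e/7$. This would give $\beta+\frac12\e a_1=\delta_1=-\frac18$, which is impossible. So $c_1\ne3$ in both cases. At a point of slope $a_1$, (\ref{next}) gives $3u_0=\tau_0=c_1u_0+\eta$. Hence $u_0$, $\tau_0$ and $l$ are real.

\medskip\noindent\emph{Step 8: two slopes cannot occur when $\e>0$.}
By Steps 4 and 7 we may assume that $a_1$ is of type S, that $a_2$ is of type S or E, and that $l$ is real. The linear part of $X$ has eigenvectors $(1,a_i)$ with eigenvalues $\gamma_i\neq0$. So there are affine coordinates $Y_1,Y_2$ with
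\[
x=Y_1+Y_2+\text{const},\qquad u=a_1Y_1+a_2Y_2+\text{const},\qquad XY_i=\gamma_iY_i .
\]
At a point of slope $a_i$ we have $Y_i\sim x$, while the other coordinate is bounded. Since $\partial Y_1/Y_1=(\gamma_1/\gamma_2)\,\partial Y_2/Y_2$, it follows that $\gamma_1\gamma_2<0$.

On an interval of $s$ where $y\ne0$, put $d\sigma=-y\,ds$. Then $Y_i$ is a nonzero multiple of $e^{\gamma_i\sigma}$, and (\ref{cubic}) is a linear relation between the exponentials $Y_1^mY_2^n$ with $m+n\le3$. The exponent $2\gamma_1+\gamma_2$ of $Y_1^2Y_2$ can equal another of these exponents only if $\gamma_2=-\gamma_1$ or $\gamma_2=-2\gamma_1$. Outside these two cases the coefficient $T_{21}$ of $Y_1^2Y_2$ on the right of (\ref{cubic}) must vanish. The same holds for the coefficient $T_{12}$ of $Y_1Y_2^2$, with the indices exchanged.

The quadratic part of $-f$ is $e_{11}Y_1^2+e_{12}Y_1Y_2+e_{22}Y_2^2$, where $e_{ii}=\frac12a_i(2\gamma_i+\theta_i)$ and $e_{12}=2D+a_1a_2$. With $r_i=\gamma_i+\theta_i$ we find
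\[
T_{21}=2\gamma_1(r_2+2\gamma_1)e_{11}+(\gamma_1+\gamma_2)(r_1+\gamma_1+\gamma_2)e_{12},
\]
and symmetrically for $T_{12}$.

Let both slopes be of type S. From $a_1+a_2=-\e$ we get $2(\gamma_1+\gamma_2)=3\e\ne0$, so we can label the slopes so that $|\gamma_1|>|\gamma_2|$. Then $T_{21}$ must vanish. But $e_{11}=-\frac12a_1\gamma_1$ and $e_{12}=\frac32a_1a_2=a_1(\gamma_1-2\gamma_2)$, whence
\[
T_{21}=-a_1(\gamma_1-\gamma_2)^2(3\gamma_1+2\gamma_2)\ne0 .
\]

Let $a_2$ be of type E. Then $e_{22}=0$, $e_{12}=a_2(a_1-a_2)\neq0$ and $T_{12}=\gamma_1(\gamma_1+\gamma_2)e_{12}$. This leaves two possibilities.
\begin{itemize}
\item If $\gamma_1=-\gamma_2$, then (\ref{SE}) gives $\gamma_1=5\e$, $a_1=-9\e$ and $a_2=6\e$. The two equations (\ref{quad}) give $\beta=\frac{27}{40}+\frac92\e^2$ and $\beta=\frac35-3\e^2$, which are incompatible.
\item If $\gamma_1=-2\gamma_2$, then (\ref{SE}) gives $\e=-\frac78\gamma_2$, $a_1=\frac{25}8\gamma_2$ and $a_2=-\frac{15}8\gamma_2$. Now $T_{21}$ must vanish, but $T_{21}=\frac{725}{8}\gamma_2^4\ne0$.
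\end{itemize}
Every case leads to a contradiction.

\medskip\noindent\emph{Step 9: two slopes when $\e=0$.}
Now $a_2=-a_1$, $c_2=0$ and $\tau=c_1u+\eta$. In type E we have $(c_1,\beta)=(2,\frac12)$, and in type S we have $(c_1,\beta)=(\frac32,\frac34)$. Since $u/x$ has two different limits over $w=\infty$, the function $u$ is not rational in $w$. By (\ref{G}), the equation $G'+i\tau G=if$ reads
\begin{multline}\label{last}
\tfrac12\bigl(Dw^2+lw-\bar lw^{-1}-Dw^{-2}\bigr)\bigl[c_1\beta-1+(2-c_1)Dw^2+lw\bigr]\\
=\tau(u+\lambda-\beta\tau)-D(2u-\tau)^2w^2-lu^2w+\tfrac12u^2+\tfrac14D(w^2+w^{-2})-H .
\end{multline}

In type E, the equations $\phi'=-u-\eta$ and $u'=-\Im N$ have the integral
\[ u^2=h-2\eta u-\tfrac12D(w^2+w^{-2})-lw-\bar lw^{-1}, \]
with $h$ constant. We use it to eliminate $u^2$ from (\ref{last}). The coefficient of $u$ must vanish, which gives $\lambda=\eta$ and $\eta l=0$. The coefficient of $w^2$ in the remainder gives $l^2=2D\eta^2$. Hence $l=\eta=\lambda=0$, which is (v). Conversely, in (v) equation (\ref{last}) holds with $H=h/2$.

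In type S, (\ref{next}) gives $u_0=2\eta/3$ and $l=-2a_iu_0$ for both $i=1$ and $i=2$. Hence $l=\eta=0$. Then $\phi'=-u/2$ and $u^2=h-D(w^2+w^{-2})$, and (\ref{last}) reduces to
\[
\tfrac32\lambda u-\tfrac14D\bigl(h+\tfrac12\bigr)w^2+\tfrac5{16}h+\tfrac12D^2-H=0 .
\]
This holds, for a suitable $H$, exactly when $\lambda=0$ and $h=-\frac12$. A real non-constant solution of $u^2=-\frac12-2D\cos2\phi$ exists exactly when $D<-\frac14$. This gives (vi) and its converse, and completes the proof of the theorem.\hfill$\square$

\medskip
We return to the original units and collect the consequences for the twist of thin rods. The stability of these equilibria is not considered here.

(A) A helical or circular centre line carries a variable twist angle only in families (i) and (iii), since the torsion is not constant in the other four. In (i) with $\e>0$ the twist is nonlinear in $s$. In the units of the theorem it is a lattice of kinks for $|u-\tau|>\e$ and a single kink otherwise. Without twist--bend coupling, only a symmetric rod with no intrinsic curvature has such a helix, and its twist angle is linear in $s$. In particular the solution proposed in \cite{dg} is not an equilibrium. The compatibility condition (21) of that paper is a quadratic equation for $\cos2\phi$ with nonzero leading coefficient, so it forces $\phi$ to be constant.

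(B) For the rod of \cite{dg}, with $K=\operatorname{diag}(A,B,C)$, $A>B$ and $\hat{\mathbf k}=0$, constant curvature and a variable twist angle occur together in exactly two cases. The first is $C=A+B$, with $\tau=-2\phi'$ and any non-constant solution of the sine--Gordon equation
\[ 2C\phi''+(A-B)\kappa^2\sin2\phi=0 , \]
kinks and soliton lattices included. The second is $3C=2(A+B)$ with $A>2B$. There $\tau=-3\phi'$ and, up to a shift of $s$,
\[
\sin\phi=\mu\,\mathrm{sn}(\omega s,\mu),\qquad \mu^2=\frac{A-2B}{3(A-B)},\qquad \omega^2=\frac{3(A-B)}{4(A+B)}\,\kappa^2 .
\]

(C) A symmetric rod with $K=\operatorname{diag}(A,A,C)$ and intrinsic curvature $\hat\kappa>0$, say $\hat{\mathbf k}=(0,\hat\kappa,\hat k_3)$, has an equilibrium of constant curvature with a variable twist angle exactly when $C=8A/3$ and $\hat k_3=0$. There is then such an equilibrium for each $0<\kappa<3\hat\kappa$, given by
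\[
\phi'^2=\tfrac12\kappa(3\hat\kappa\cos\phi-\kappa),\qquad \tau=-\tfrac32\phi',\qquad k_3=-\tfrac12\phi'.
\]
The material components of the force are
\[
\mathbf F=\tfrac13A\Bigl(-k_1k_3,\ (3\hat\kappa-k_2)k_3,\ \tfrac18(9\hat\kappa^2-\kappa^2)-4k_3^2\Bigr).
\]
This is the simplest member of family (ii).

(D) If $K=\operatorname{diag}(A,B,C)$ and $3C<2(A+B)$, then every equilibrium of constant nonzero curvature is a helix or a circle, whatever the intrinsic curvature and twist. The bound is sharp by (B).

\end{document}
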